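\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\ot}{\otimes}
\newcommand{\Cc}{\mathcal C}
\newcommand{\co}{\mathrm{co}H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of the exact sequence for $H$-Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a cocommutative Hopf algebra and $A$ a faithfully flat
$H$-Galois extension of $B$. Caenepeel and Marcus constructed an exact
sequence relating $\Pic^H(A)$, $\Pic(B)$ and the Sweedler cohomology of
the centre of $B$. We give a short direct proof. The Galois map
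identifies Sweedler cochains with multilinear operations on $A$. The
obstruction to lifting an invertible $B$-bimodule $M$ is then the ratio
of the multiplications of $A$ and $M\ot_BA\ot_BM^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a cocommutative Hopf algebra over a field $k$, $A$ is
a faithfully flat right $H$-Galois extension of $B=A^{\co}$, and $Z$ is
the centre of $B$. Write $\Pic^H(A)$ for the group of isomorphism classes
of invertible relative Hopf $A$-bimodules, $\Pic(B)^H$ for the group of
$H$-stable classes in $\Pic(B)$, and $H^n(H,Z)$ for Sweedler cohomology
with respect to the Miyashita--Ulbrich action.

\begin{theorem}[{Caenepeel--Marcus \cite[Theorem 1.1]{CM}}]
There is an exact sequence
\[
1\to H^1(H,Z)\xrightarrow{g_1}\Pic^H(A)\xrightarrow{g_2}\Pic(B)^H
\xrightarrow{g_3}H^2(H,Z).
\]
That is, $g_1$ and $g_2$ are group homomorphisms, $g_1$ is injective,
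$\operatorname{im}g_1=\ker g_2$, and $\operatorname{im}g_2=g_3^{-1}(1)$.
\end{theorem}

\subsection*{Previous work}
For strongly graded rings, where $H$ is a group algebra, the sequence is
due to Beattie and del R\'{\i}o \cite{BR}, and Marcus \cite{Ma} gave a
proof by Clifford theory. Related sequences for graded rings appear in
\cite{MM,AG}. For general cocommutative $H$, the only proof I know is the
one in \cite[\S\S3--7]{CM}. It has four main parts:
\begin{itemize}
\item the results of \cite{CCMT} translate Hopf bimodules and their
Morita contexts into modules over the cotensor product
$D=A\,\square_H\,A^{\rm op}$;
\item $D$ is shown to be a faithfully flat $H$-Galois extension of
$B\ot B^{\rm op}$;
\item the Militaru--\c{S}tefan lifting theorem \cite{MS} (see also
\cite{Ca}) and the theory of cleft extensions are applied to the algebra
of rational endomorphisms of an induced $D$-module;
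\item separate computations identify the resulting action on $Z$ and show
that $g_1$ is multiplicative.
\end{itemize}

\subsection*{What is new}
The contribution of this paper is a proof of the full theorem that needs
none of these four parts. We apply one lemma (Lemma~\ref{cochains}) to
$A$ and its conjugates $M\ot_BA\ot_BM^{-1}$. In degree one the lemma gives
the action on $Z$ and the map $g_1$. In degree two it gives $g_3$, and in
degree three the cocycle identity. The only results we quote are
Schneider's structure theorem, which serves in \cite{CM} as the definition
of a faithfully flat Galois extension, and classical Morita theory.

The exact sequence is proved in Sections~\ref{sec:cochains}
and~\ref{sec:proof}. There we express stability of $M$ by the condition
$A\ot_BM\cong M\ot_BA$. Section~\ref{sec:stable} proves that this is
equivalent to the longer definition in \cite{CM}.
Section~\ref{sec:more} is not needed for the theorem. It recovers the
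result of \cite[\S8]{CM} that $g_3$ is a crossed homomorphism, and checks
that our three maps are those of \cite{CM}.

The ideas have precedents. For graded rings, the action of Picard groups by
conjugation was studied by Haefner and del R\'{\i}o \cite{HR}; see also
\cite{AG}. Comparing two multiplications by a $2$-cocycle is classical
for cleft extensions \cite{Sw} and for strongly graded rings (see
\cite[\S8.1]{ENO}), and twistings of Hopf--Galois extensions are studied
in \cite{BT}. In degree one, Lemma~\ref{cochains} is a version of the
argument that produces the Miyashita--Ulbrich action \cite{DT}.

\section{Notation and standard facts}

All maps are $k$-linear, all bimodules are $k$-central, and $\ot=\ot_k$
between spaces. We write $\Delta h=h_1\ot h_2$, and $x\mapsto x_0\ot x_1$
for coactions. Since $H$ is cocommutative, positive Sweedler indices may
be permuted freely, and the antipode satisfies $S^2=\id$. A left, right or
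two-sided $A$-module with a right $H$-coaction is a (relative) \emph{Hopf
module} if its action maps are colinear.

Let $\Cc$ be the category of $B$-bimodules with a right $H$-coaction such
that $bxb'\mapsto bx_0b'\ot x_1$. Its morphisms are the colinear bimodule
maps. We abbreviate
\[
XY=X\ot_BY,\qquad\text{with coaction } x\ot y\mapsto x_0\ot y_0\ot x_1y_1,
\]
and we write $fY$ and $Xf$ for $f\ot_B\id_Y$ and $\id_X\ot_Bf$. A plain
$B$-bimodule is an object of $\Cc$ with the trivial coaction.

\subsection*{Schneider's theorem}
By \cite[Theorem I]{Sch}, $A$ is flat over $B$ on both sides, the two
Galois maps $AA\to A\ot H$,
\[
\can(a\ot c)=ac_0\ot c_1,\qquad \beta(a\ot c)=a_0c\ot a_1,
\]
are bijective, and the following holds.
\begin{itemize}
\item[(S)] The functors $Y\mapsto Y\ot_BA$ and $P\mapsto P^{\co}$ are
inverse equivalences between right $B$-modules and right Hopf modules. The
unit is $y\mapsto y\ot1$ and the counit is the action map. The same holds
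on the left.
\end{itemize}
Put $h^{[1]}\ot h^{[2]}=\can^{-1}(1\ot h)$ and
$h^+\ot h^-=\beta^{-1}(1\ot h)$. The map $\beta$ is $\can$ followed by
$a\ot h\mapsto a_0\ot a_1S(h)$, so $h^+\ot h^-=(Sh)^{[1]}\ot(Sh)^{[2]}$.

\subsection*{Morita theory}
We use the following facts over an arbitrary ring \cite[Chapter II]{Ba}.
An invertible $B$-bimodule $M$ has an inverse $N$ with bimodule
isomorphisms $MN\to B$ and $NM\to B$, both written $\langle\ ,\ \rangle$,
which are associative:
\[
\langle m,n\rangle m'=m\langle n,m'\rangle,\qquad
\langle n,m\rangle n'=n\langle m,n'\rangle .
\]
This Morita context is determined by $M$ up to isomorphism. The modules
$M$ and $N$ are projective on each side, and the left action
$B\to\End(M_B)$ is bijective. In any Morita context, surjective pairings
are bijective.

\subsection*{Sweedler cohomology}
The Miyashita--Ulbrich action $h\cdot z=h^+zh^-$ makes $Z$ a left
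$H$-module algebra. Let $C^n$ be the group of units of the commutative
convolution algebra $\Hom(H^{\ot n},Z)$; thus $C^0=Z^\times$. The groups
$H^n(H,Z)$ are the cohomology of a complex $(C^n,\delta)$ \cite{Sw}, in
which
\[
\delta z(h)=z^{-1}(h\cdot z),\qquad
\delta u(h,g)=u(h_1)\,(h_2\cdot u(g_1))\,u^{-1}(h_3g_2)
\]
for $z\in C^0$ and $u\in C^1$, and $\sigma\in C^2$ is a cocycle if and
only if
\begin{equation}\label{cocycle}
\sigma(h_1,g_1)\,\sigma(h_2g_2,l)
=(h_1\cdot\sigma(g_1,l_1))\,\sigma(h_2,g_2l_2).
\end{equation}

\section{Cochains are multilinear operations}\label{sec:cochains}

By an \emph{extension} we mean a right $H$-comodule algebra $R$, with a
given identification $R^{\co}=B$, whose Galois map $\beta:RR\to R\ot H$ is
bijective. An \emph{isomorphism of extensions} is a multiplicative
isomorphism in $\Cc$. It preserves $1$, so it is the identity on $B$.
Write $R^n$ for the $n$-th tensor power of $R$ over $B$.

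\begin{lemma}\label{cochains}
Let $R$ be an extension and $n\ge1$. The formula
\[
\hat f(x^1\ot\dots\ot x^n)=f(x^1_1,\dots,x^n_1)\,x^1_0\cdots x^n_0
\]
defines a bijection $\Hom(H^{\ot n},Z)\to\Hom_\Cc(R^n,R)$,
$f\mapsto\hat f$.
\end{lemma}

\begin{proof}
Let $[X,Y]$ denote the space of left $B$-linear, right $R$-linear,
colinear maps $X\to Y$. An element of $[R,R]$ is left multiplication by a
coinvariant element that commutes with $B$. Hence $[R,R]=Z$.

Applying $\beta$ a total of $n$ times, from right to left, gives a
bijection
\[
R^nR\to R\ot H^{\ot n},\qquad
x^1\ot\dots\ot x^n\ot y\mapsto
x^1_0\cdots x^n_0\,y\ot x^1_1\ot\dots\ot x^n_1 .
\]
Give the target the actions and the coaction of its factor $R$ alone. Then
this bijection is left $B$-linear and right $R$-linear, and it is colinear
because $H$ is cocommutative. Therefore
\[
\Hom_\Cc(R^n,R)\cong[R^nR,R]\cong[R\ot H^{\ot n},R]
\cong\Hom(H^{\ot n},Z),
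\]
where the first bijection sends $F$ to $x\ot y\mapsto F(x)y$. Read from
right to left, the composite is $f\mapsto\hat f$.
\end{proof}

For $z\in Z$, apply the lemma to the morphism $a\mapsto az$ of $A$. We get
a unique $f:H\to Z$ with $az=f(a_1)a_0$. Evaluating $azc=f(a_1)a_0c$ at
$a\ot c=h^+\ot h^-$ gives $f(h)=h\cdot z$. So
\begin{equation}\label{commute}
xz=(x_1\cdot z)\,x_0
\end{equation}
holds in $A$, and hence in every object of $\Cc$ isomorphic to $A$.

Now let $R$ and $R'$ be extensions that are isomorphic to $A$ in $\Cc$.
Let $\theta:R\to R'$ be an isomorphism in $\Cc$, not necessarily
multiplicative. Apply Lemma~\ref{cochains} to
$x\ot y\mapsto\theta^{-1}(\theta(x)\theta(y))$. We get a unique
$\sigma_\theta:H\ot H\to Z$ such that
\begin{equation}\label{defect}
\theta(x)\theta(y)=\sigma_\theta(x_1,y_1)\,\theta(x_0y_0).
\end{equation}

\begin{lemma}\label{sigma}
\leavevmode
\begin{enumerate}
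\item[(a)] $\theta$ is multiplicative if and only if $\sigma_\theta=1$.
For composable isomorphisms,
$\sigma_{\theta'\theta}=\sigma_{\theta'}*\sigma_\theta$.
\item[(b)] $\sigma_\theta$ is a $2$-cocycle.
\item[(c)] The map $u\mapsto\hat u$ is a group isomorphism
$C^1\to\Aut_\Cc(A)$, and $\sigma_{\hat u}=\delta u$. For $z\in Z^\times$
we have $\widehat{\delta z}(a)=z^{-1}az$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both claims follow from the uniqueness in \eqref{defect}, the second
because
\[
\theta'\theta(x)\,\theta'\theta(y)
=\sigma_{\theta'}(x_1,y_1)\,\theta'\bigl(\theta(x_0)\theta(y_0)\bigr)
=(\sigma_{\theta'}*\sigma_\theta)(x_1,y_1)\,\theta'\theta(x_0y_0).
\]

(b) By (a), $\sigma=\sigma_\theta$ has the inverse $\sigma_{\theta^{-1}}$.
By \eqref{defect} and \eqref{commute},
\begin{align*}
\bigl(\theta(x)\theta(y)\bigr)\theta(w)
&=\sigma(x_1,y_1)\,\sigma(x_2y_2,w_1)\,\theta(x_0y_0w_0),\\
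\theta(x)\bigl(\theta(y)\theta(w)\bigr)
&=(x_1\cdot\sigma(y_1,w_1))\,\sigma(x_2,y_2w_2)\,\theta(x_0y_0w_0).
\end{align*}
The left sides are equal. Apply $\theta^{-1}$; then Lemma~\ref{cochains}
with $n=3$ gives \eqref{cocycle}.

(c) We have $\hat u\circ\hat v=\widehat{u*v}$. So Lemma~\ref{cochains}
gives an algebra isomorphism $\Hom(H,Z)\cong\End_\Cc(A)$, and we pass to
units. By \eqref{commute},
\[
\hat u(a)\hat u(c)=u(a_1)\,(a_2\cdot u(c_1))\,a_0c_0
=\delta u(a_1,c_1)\,\hat u(a_0c_0),
\]
and $\widehat{\delta z}(a)=z^{-1}(a_1\cdot z)a_0=z^{-1}az$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Call an invertible $B$-bimodule $M$, with inverse $N$, \emph{stable} if
$AM\cong MA$ in $\Cc$, or equivalently if $MAN\cong A$ in $\Cc$. The stable
classes form a subgroup of $\Pic(B)$, namely the stabilizer of the
isomorphism class of $A\in\Cc$ under conjugation. By
Proposition~\ref{same} below, whose proof does not use this section, this
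subgroup is the group $\Pic(B)^H$ of \cite{CM}.

\subsection*{Step 1: the map $g_2$}
Let $P$ and $P'$ be Hopf bimodules with coinvariants $M$ and $M'$. By (S),
the action maps $AM\to P\leftarrow MA$ are isomorphisms in $\Cc$. Also
$P\ot_AP'\cong MP'\cong MM'A$, which has coinvariants $MM'$. Since
$A^{\co}=B$, it follows that
\[
g_2[P]=[P^{\co}]
\]
defines a homomorphism $\Pic^H(A)\to\Pic(B)$ whose values are stable.

\subsection*{Step 2: the kernel of $g_2$}
For an automorphism $\alpha$ of the extension $A$, let $A_\alpha$ be the
Hopf bimodule $A$ with its right action changed to $x\cdot a=x\alpha(a)$.
The map $x\ot y\mapsto x\alpha(y)$ is an isomorphism
$A_\alpha\ot_AA_{\alpha'}\cong A_{\alpha\alpha'}$. So
$\alpha\mapsto[A_\alpha]$ is a homomorphism into $\ker g_2$.

It is onto $\ker g_2$. Indeed, suppose $P^{\co}\cong B$ as a bimodule, and
let $p\in P^{\co}$ correspond to $1$. By (S), both $a\mapsto ap$ and
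$a\mapsto pa$ are isomorphisms $A\to P$ in $\Cc$. Hence $pa=\alpha(a)p$
defines an element $\alpha\in\Aut_\Cc(A)$. It is multiplicative, since
$pac=\alpha(a)\alpha(c)p$, and $a\mapsto ap$ is an isomorphism
$A_\alpha\cong P$.

Its kernel consists of the maps $a\mapsto z^{-1}az$ with $z\in Z^\times$.
Indeed, the left $A$-linear colinear bijections $A\to A_\alpha$ are the
maps $x\mapsto xz$ with $z\in B^\times$. Such a map is right $A$-linear if
and only if $az=z\alpha(a)$ for all $a$, and taking $a\in B$ then forces
$z\in Z$.

By Lemma~\ref{sigma}(a) and (c), $u\mapsto\hat u$ identifies the
$1$-cocycles with the automorphisms of the extension $A$, and the
$1$-coboundaries with this kernel. Hence
\[
g_1[u]=[A_{\hat u}]
\]
is a group isomorphism from $H^1(H,Z)$ onto $\ker g_2$.

\subsection*{Step 3: the map $g_3$}
Let $M$ be invertible with inverse $N$, and choose $m_i,n_i$ with
$\sum_i\langle m_i,n_i\rangle=1$. For an extension $R$, the object
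${}^M\!R=MRN$ is a comodule algebra with product
\[
(m\ot x\ot n)(m'\ot y\ot n')=m\ot x\langle n,m'\rangle y\ot n'
\]
and unit $\sum_im_i\ot1\ot n_i$. Since $M$ and $N$ are flat, its
coinvariants are $MBN\cong B$. Under $(MRN)(MRN)\cong MRRN$, its Galois
map is $M\beta N$. So ${}^M\!R$ is an extension, and its isomorphism class
depends only on $R$ and $[M]$.

If $M$ is stable, choose an isomorphism $\theta:{}^M\!A\to A$ in $\Cc$ and
put
\[
g_3[M]=[\sigma_\theta]\in H^2(H,Z).
\]
By Lemma~\ref{sigma}, the possible choices are exactly the maps
$\hat u\theta$ with $u\in C^1$, and
$\sigma_{\hat u\theta}=\delta u*\sigma_\theta$. So $g_3$ is well defined,
and $g_3[M]=1$ if and only if some choice is multiplicative. In other
words,
\begin{equation}\label{kernel}
g_3[M]=1\iff{}^M\!A\cong A\text{ as extensions}.
\end{equation}

\subsection*{Step 4: the image of $g_2$}
The algebra ${}^M\!A$ acts on the left of $MA$ by
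$(m\ot a\ot n)(m'\ot c)=m\ot a\langle n,m'\rangle c$. This is an
isomorphism ${}^M\!A\cong\End((MA)_A)$, with inverse
$F\mapsto\sum_iF(m_i\ot1)\ot n_i$.

Suppose that $M=P^{\co}$ with $P$ invertible, and identify $P$ with $MA$
by (S). The left action $A\to\End(P_A)\cong{}^M\!A$ is an algebra
isomorphism. It is given by $a\mapsto\sum_i(a\cdot(m_i\ot1))\ot n_i$, so it
is colinear and is the identity on $B$. By \eqref{kernel}, $g_3[M]=1$.

Conversely, suppose that $g_3[M]=1$. The Hopf bimodules $MA$ and $AN$ form
a Morita context between ${}^M\!A$ and $A$, with pairings
\[
(m\ot a,\;c\ot n)\mapsto m\ot ac\ot n,\qquad
(c\ot n,\;m\ot a)\mapsto c\langle n,m\rangle a .
\]
These are colinear and surjective, hence isomorphisms. Identify
${}^M\!A$ with $A$ by \eqref{kernel}. Then $MA$ is an invertible Hopf
$A$-bimodule whose coinvariants are the $B$-bimodule $M$. Thus
$\operatorname{im}g_2=g_3^{-1}(1)$. \qed

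\section{The two definitions of stability agree}\label{sec:stable}

We recall the definition in \cite[\S6]{CM}. With sums suppressed, let
\[
D=\{a\ot c\in A\ot A:\ a_0\ot c\ot a_1=a\ot c_0\ot S(c_1)\}.
\]
For a $B$-bimodule $M$, let $T(M)=D\ot_{B\ot B^{\rm op}}M$, formed with the
two inner actions of $B$ on $D$. We write its elements as $a\ot m\ot c$.
It is an object of $\Cc$ through the outer actions and the coaction on
$a$. The space $M\ot H$ is an object of $\Cc$ through the actions on $M$
and the coaction $\id\ot\Delta$.

A morphism $\varphi_M:T(M)\to M\ot H$ is determined by
$\bar\varphi_M=(\id\ot\varepsilon)\varphi_M$. In \cite{CM}, a morphism
$\varphi_B$, and the product $\varphi_{MM'}$ of two isomorphisms
$\varphi_M$ and $\varphi_{M'}$, are defined by
\begin{align}
\bar\varphi_B(a\ot b\ot c)&=abc,\notag\\
\bar\varphi_{MM'}(a\ot m\ot m'\ot c)&=
\bar\varphi_M(a_0\ot m\ot a_1^{[1]})\ot
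\bar\varphi_{M'}(a_1^{[2]}\ot m'\ot c).\label{product}
\end{align}
An invertible $M$ with inverse $N$ is \emph{$H$-stable} if there are
isomorphisms $\varphi_M$ and $\varphi_N$ such that the two pairings carry
$\varphi_{MN}$ and $\varphi_{NM}$ to $\varphi_B$.

\begin{proposition}\label{same}
An invertible $B$-bimodule $M$ is $H$-stable if and only if $AM\cong MA$
in $\Cc$.
\end{proposition}

\begin{proof}
\emph{(i) Isomorphisms $\varphi_M$ correspond to isomorphisms
$\psi_M:AM\to MA$.} For $X\in\Cc$, the space $XA$ has three coactions:
$\rho'$ from $X$, $\rho''$ from $A$, and the diagonal coaction $\rho$. We
obtain $\rho$ from $(\rho'\ot\id)\rho''$ by applying $h\ot g\mapsto hg$,
and $\rho''$ from $(\rho'\ot\id)\rho$ by applying $h\ot g\mapsto S(h)g$.
So a map that respects $\rho'$ respects $\rho$ if and only if it respects
$\rho''$. By cocommutativity, $\rho'$ commutes with $\rho$. It therefore
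makes the space $W(X)$ of $\rho$-coinvariants an object of $\Cc$.

Now $XA$ is a right Hopf module both for $\rho''$ and for $\rho$, with
coinvariants $X$ and $W(X)$ respectively. Applying (S) to each structure,
we see that restriction gives bijections
\[
\Hom_\Cc(X,Y)\longleftarrow
\left\{\begin{array}{c}
(B,A)\text{-bimodule maps }XA\to YA\\
\text{respecting all three coactions}
\end{array}\right\}
\longrightarrow\Hom_\Cc(W(X),W(Y)).
\]
Here we use that the left $B$-action and $\rho'$ commute with the right
$A$-action, so compatibility with them can be tested on $A$-module
generators. Thus $W$ is fully faithful.

It remains to compute $W(MA)$ and $W(AM)$. The map $M\beta$ turns $\rho$
into the coaction on the first factor of $MA\ot H$, and $\rho'$ into
$\id\ot\Delta$. Hence $W(MA)\cong M\ot H$.

Next, apply the bijection $a\ot c\ot h\mapsto a\ot c_0\ot hc_1$ to the
equation defining $D$. This shows that $D=(A\ot A)^{\co}$ for the diagonal
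coaction. By (S), the map $D\ot_BA\to A\ot A$,
$(a\ot c)\ot d\mapsto a\ot cd$, is bijective. It respects the inner
$B$-actions, so tensoring with $M$ over $B\ot B^{\rm op}$ gives an
isomorphism of Hopf modules $(T(M)A,\rho'')\cong(AMA,\rho)$. Taking
coinvariants gives $T(M)\cong W(AM)$, by the map
$a\ot m\ot c\mapsto a\ot m\ot c$.

This proves (i). The correspondence is natural in $M$, and is given by
\begin{equation}\label{dictionary}
\varphi_M=(M\beta)(\psi_MA)|_{T(M)},\qquad
\bar\varphi_M(a\ot m\ot c)=\psi_M(a\ot m)\,c\in M\subseteq MA .
\end{equation}

\emph{(ii) Products correspond to composites.} By \eqref{dictionary},
$\varphi_B$ corresponds to the identity of $AB=A=BA$. We claim that, for
invertible $M$ and $M'$, the product $\varphi_{MM'}$ corresponds to
\[
\psi_{MM'}=(M\psi_{M'})(\psi_MM').
\]
By flatness, inserting $1$ embeds $MM'A$ in $MAM'A$, so we may compute
there. Write $\psi_M(a\ot m)=\tilde m\ot\tilde a$. We have
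$a_0a_1^{[1]}\ot a_1^{[2]}=1\ot a$, as one sees by applying $\can$. Since
$\psi_M$ is colinear, the right side of \eqref{product} is
\[
\tilde m\ot\tilde a_0\tilde a_1^{[1]}\ot
\psi_{M'}(\tilde a_1^{[2]}\ot m')\,c
=\tilde m\ot1\ot\psi_{M'}(\tilde a\ot m')\,c .
\]
This is the image of $\psi_{MM'}(a\ot m\ot m')\,c$, as claimed.

\emph{(iii) The two compatibility conditions can always be met.} Identify
$MN$ and $NM$ with $B$ by the pairings. By (i) and (ii), $M$ is $H$-stable
if and only if there are isomorphisms $\psi_M$ and $\psi_N$ with
$\psi_{MN}=\id_A=\psi_{NM}$. In particular, $H$-stability implies
$AM\cong MA$.

Conversely, let $\psi_M:AM\to MA$ be any isomorphism. Since $X\mapsto MX$
is an autoequivalence of $\Cc$, there is an isomorphism $\psi_N:AN\to NA$
with $M\psi_N=(\psi_MN)^{-1}$. Thus $\psi_{MN}=\id_A$. Moreover,
\[
(M\psi_{NM})(\psi_MNM)=(MN\psi_M)(M\psi_NM)(\psi_MNM)
=(MN\psi_M)(\psi_{MN}M).
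\]
The two identifications $MNM\cong M$ agree, because the pairings are
associative. So this equation reads $(M\psi_{NM})\psi_M=\psi_M$, and hence
$\psi_{NM}=\id_A$.
\end{proof}

This completes the proof of the theorem as stated in \cite{CM}.

\section{Complements}\label{sec:more}

\subsection*{The map $g_3$ is a crossed homomorphism}
The group $\Pic(B)$ acts on $Z$ by the automorphisms $\xi_M$ defined by
$mz=\xi_M(z)m$ for $m\in M$, or equivalently by $zn=n\xi_M(z)$ for
$n\in N$. In ${}^M\!A$ we have
\[
(m\ot a\ot n)\,\xi_M(z)=m\ot az\ot n=\xi_M(a_1\cdot z)\,(m\ot a_0\ot n).
\]
If $M$ is stable, then \eqref{commute} holds in ${}^M\!A$, and
Lemma~\ref{cochains} gives $h\cdot\xi_M(z)=\xi_M(h\cdot z)$. So $\Pic(B)^H$
acts on $H^2(H,Z)$.

Given isomorphisms $\theta:{}^M\!A\to A$ and $\theta':{}^{M'}\!A\to A$ in
$\Cc$, consider the composite
\[
{}^{MM'}\!A={}^M({}^{M'}\!A)\xrightarrow{M\theta'N}{}^M\!A
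\xrightarrow{\ \theta\ }A .
\]
Tensoring \eqref{defect} with $M$ and $N$ shows that
$\sigma_{M\theta'N}=\xi_M\circ\sigma_{\theta'}$. Lemma~\ref{sigma}(a) now
gives the main result of \cite[\S8]{CM}:
\[
g_3[MM']=g_3[M]\cdot\xi_M(g_3[M']).
\]

As is known from \cite{BR}, $g_3$ need not be a homomorphism. For an
example, take $k=\mathbb C$, $G=(\mathbb Z/3)^2$, $H=kG$, and a class
$[\tau]\in H^2(G,k^\times)$ of order $3$. Let $A=kG\times k^\tau G$, where
$k^\tau G$ is the twisted group algebra, and let $M$ be $B=k\times k$
twisted by the interchange of its factors. Then
${}^M\!A\cong k^\tau G\times kG$. So $[M]$ is stable and has order $2$,
while $g_3[M]=([\tau]^{-1},[\tau])$ has order $3$.

\subsection*{The maps are those of Caenepeel and Marcus}
In \cite{CM}, a Hopf bimodule $P$ is identified with the module $P^{\co}$
over the subalgebra $D$ of $A\ot A^{\rm op}$, and $g_2$ takes the
underlying $B$-bimodule. This is our $g_2$.

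On $(A_{\hat u})^{\co}=B$, an element $a\ot c\in D$ acts by
$b\mapsto ab\,u(c_1)c_0=a_0\,u(Sa_1)\,bc$. This is the formula for
$g_1[u]$ in \cite[\S7]{CM}.

For $g_3$, Caenepeel and Marcus choose a normalized isomorphism
$\varphi=\varphi_M$. They let $t(h)$ be the $D$-linear endomorphism of
$T(M)$ with $t(h)(1\ot m\ot1)=\varphi^{-1}(m\ot h)$. Their cocycle $\sigma$
is determined by
\begin{equation}\label{theirs}
\varphi\bigl(t(g)\,t(h)(1\ot m\ot1)\bigr)=\sigma(h_1,g_1)\,m\ot h_2g_2 .
\end{equation}
Put $\chi=\psi_M^{-1}$ and $\theta=\chi N:MAN\to AMN=A$. Let
$\chi_2:MAA\to AM$ be $(A\chi)(\chi A)$ followed by multiplication in $A$.
Tensoring \eqref{defect} on the right with $M$ gives
\[
\chi_2(m\ot a\ot c)=\sigma_\theta(a_1,c_1)\,\chi(m\ot a_0c_0).
\]
By \eqref{dictionary}, $t(g)(a\ot m\ot c)=a\,\chi(m\ot g^+)\ot g^-c$. Hence
\[
t(g)\,t(h)(1\ot m\ot1)=\chi_2(m\ot h^+\ot g^+)\ot g^-h^- .
\]
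Apply $(M\beta)(\psi_MA)$, and use $g^+_0g^-\ot g^+_1=1\ot g$ and the same
identity for $h$. The result is
\[
\sigma_\theta(h^+_1,g^+_1)\,m\ot h^+_0g^+_0g^-h^-\ot h^+_2g^+_2
=\sigma_\theta(h_1,g_1)\,m\ot1\ot h_2g_2 .
\]
Since $M$ is faithful, comparison with \eqref{theirs} gives
$\sigma=\sigma_\theta$. So the two maps $g_3$ agree as well.

\end{document}
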